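\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\dist}{\mathrm{dist}}
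\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\dtv}{\mathrm{d_{TV}}}

\begin{document}
\title{A Short Proof of the Characterization of\\ Locally Testable Affine-Invariant Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a prime $p$. Yoshida showed that an affine-invariant property of functions $\F_p^n\to\bit$ is testable with a constant number of queries exactly when it is regular-reducible, that is, approximately described by boundedly many decompositions into a polynomial part and a Gowers-uniform part. We give a shorter proof. It rests on two short lemmas about extending polynomials from a subspace to the whole space. They show that the distance to any regularity-instance is preserved by restriction to a random subspace of constant dimension, with no assumption on the rank. The distance estimation theorem of Hatami and Lovett, which the original proof uses, becomes a corollary.
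\end{abstract}

\section{Introduction}

A property tester reads a few values of a function and decides whether the function has a given property or is far from it. We consider Boolean functions on $\F^n$, where $\F=\F_p$ for a fixed prime $p$. Let $\dist(f,\calP)$ be the least fraction of values of $f$ that must be changed to obtain a function with the property $\calP$, or $1$ if there is no such function. For $0<\epsilon\le1$, the function $f$ is \emph{$\epsilon$-far} from $\calP$ if $\dist(f,\calP)\ge\epsilon$, and \emph{$\epsilon$-close} otherwise.

\begin{definition}[Tester]
An $\epsilon$-tester for $\calP$ is a randomized algorithm that knows $n$ and queries $f:\F^n\to\bit$. It accepts each $f\in\calP$, and rejects each $f$ that is $\epsilon$-far from $\calP$, with probability at least $2/3$. We call $\calP$ \emph{locally testable} if for each $\epsilon$ it has an $\epsilon$-tester whose number of queries is bounded independently of $n$.
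\end{definition}

A property is \emph{affine-invariant} if it is preserved by composition with affine bijections of $\F^n$. Kaufman and Sudan~\cite{KS} asked which of these properties are locally testable, and Yoshida~\cite{Y} gave the answer that we reprove here. It is phrased in terms of non-classical polynomials and Gowers norms, which are recalled in Section~\ref{sec:prelim}. We write $\U_k=p^{-k}\Z/\Z$.

\begin{definition}[Regularity-instance]
A regularity-instance $I=(\gamma,\Gamma,C,d,\bfd,\bfh,r)$ consists of a real $\gamma>0$, integers $C,r\ge0$ and $d\ge1$, integer vectors $\bfd,\bfh$ of length $C$ with $0\le h_i<d_i<d$, and a function $\Gamma:\prod_{i}\U_{h_i+1}\to[0,1]$. Its \emph{complexity} is $\max(1/\gamma,C,d,r)$.
\end{definition}

\begin{definition}[Satisfying a regularity-instance]
A tuple $\bfP=(P_1,\dots,P_C)$ \emph{fits} $(\bfd,\bfh,r)$, or fits $I$, if each $P_i$ is a $\U_{h_i+1}$-valued polynomial of degree exactly $d_i$ and depth exactly $h_i$, and $\rank(\bfP)\ge r$. A Boolean function $f$ \emph{satisfies} $I$ if $\|f-\Gamma\circ\bfP\|_{U^d}\le\gamma$ for some $\bfP$ that fits $I$.
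\end{definition}

Satisfying $I$ is an affine-invariant property, and $\dist(f,I)$ denotes the distance to it. Most of our work goes into the following statement.

\begin{theorem}\label{thm:estimate}
For all $s\ge1$ and $\eta>0$ there is an $m$ with the following property. Let $I$ be a regularity-instance of complexity at most $s$, let $n\ge m$, and let $f:\F^n\to\bit$. Then a uniformly random affine embedding $A:\F^m\to\F^n$ satisfies
\[
\Pr_A\bigl[\,|\dist(f\circ A,I)-\dist(f,I)|>\eta\,\bigr]\le\eta .
\]
\end{theorem}

In particular, every regularity-instance has an $\epsilon$-tester with constantly many queries: take $\eta=\epsilon/3$ and accept if $\dist(f\circ A,I)<\epsilon/2$. Yoshida proves $\epsilon$-testability when $r$ is at least a certain threshold $r_0(\gamma,\epsilon,C,d)$, and this threshold enters his next definition. We let $r_0$ be an \emph{arbitrary} function with values in $\N=\{0,1,\dots\}$, so that his choice is included. An instance has \emph{high rank with respect to $\delta$} if $r\ge r_0(\gamma,\delta/8,C,d)$.

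\begin{definition}[Regular-reducible]\label{def:reducible}
A property $\calP$ is regular-reducible if for each $\delta>0$ there is an $s$ such that the following holds for each $n$. There is a family $\calI$ of at most $s$ regularity-instances, all of complexity at most $s$ and of high rank with respect to $\delta$, such that for all $f:\F^n\to\bit$ and $\epsilon>\delta$:
\begin{itemize}
\item if $f\in\calP$, then $f$ is $\delta$-close to satisfying some $I\in\calI$;
\item if $f$ is $\epsilon$-far from $\calP$, then $f$ is $(\epsilon-\delta)$-far from satisfying each $I\in\calI$.
\end{itemize}
\end{definition}

The characterization consists of the next two theorems, which we prove for every $r_0$.

\begin{theorem}[\cite{Y}]\label{thm:necessary}
Every locally testable affine-invariant property is regular-reducible.
\end{theorem}

\begin{theorem}[\cite{Y}]\label{thm:sufficient}
Every regular-reducible affine-invariant property is locally testable.
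\end{theorem}

\subsection{Related work}

The model for these results is the characterization of testable graph properties by Alon, Fischer, Newman and Shapira~\cite{AFNS}. It uses the theorem of Fischer and Newman~\cite{FN} that testable graph properties admit distance estimation. Carenini and Seth~\cite{CS} recently reproved that theorem with polynomial loss, by an argument for the dense graph model. In the affine setting, distance estimation is due to Hatami and Lovett~\cite{HL}, and one-sided testing is treated in~\cite{BGS,BFHHL,TiZ}. A later paper of Yoshida~\cite{Y2} gives a different criterion, in terms of function limits, which also relies on~\cite{HL} to pass from estimation to testing.

The proof in~\cite{Y} is the only proof of Theorems~\ref{thm:necessary} and~\ref{thm:sufficient} that we know. It moves a decomposition from a subspace to the whole space twice: once to test an instance, and once inside the proof of the theorem of~\cite{HL}, which it needs in a strengthened form. It also quotes from~\cite{BFHHL,HL} an equidistribution theorem for systems of linear forms, a degree preservation theorem, the preservation of rank under restriction, and a regularity lemma with syntactic refinement. We move a decomposition only once and quote none of these results. What we do quote is the general background listed in Section~\ref{sec:prelim}, on which the original proof also depends.

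Several of our ideas are borrowed. Pulling polynomials back along a retraction and then correcting $f$ atom by atom is the plan of~\cite{HL}, followed in~\cite{Y}. Lemma~\ref{lem:round} is a version of the perturbation lemma of~\cite{Y}, and Sections~\ref{sec:necessary} and~\ref{sec:sufficient} follow the outline of~\cite{AFNS,Y}. Regularizing by descending in degree and proving equidistribution by Cauchy--Schwarz go back to Green and Tao~\cite{GT}. Keeping track of $p$-th roots and working along an ultrafilter are taken from Tao and Ziegler~\cite{TZ}. Our extension lemma is related to the lifting of morphisms through nilspace fibrations in~\cite{CGS}. The polynomial towers of~\cite{JST} are an ergodic-theoretic notion, distinct from the towers below. Our contribution is the pair of Lemmas~\ref{lem:equi} and~\ref{lem:extend} and the direct route from them to Theorem~\ref{thm:estimate}.

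\subsection{Proof sketch}

Let $W$ be a random subspace of $V=\F^n$. The main task is to extend polynomials from $W$ to $V$ without changing how they correlate with the polynomials that describe $f$. The natural approach is to add the new polynomials to a high-rank tuple containing the old ones. But a new polynomial $S$ may be a $p$-th root of an old polynomial $P$, and then the relation $pS-P=0$ destroys the rank.

We therefore allow such relations. In a \emph{tower}, $p$ times each member is an arbitrary function of the members of lower level. This freedom makes both of the facts we need easy. First, a regular tower is equidistributed among all solutions of its defining relations, by one Cauchy--Schwarz argument. Regularity on $W$ alone suffices, so the tower has the same statistics on $V$ as on $W$. Second, any polynomial on $W$ can be absorbed into the tower. Either it is determined by the tower and polynomials of lower degree, or it extends to $V$ as a $p$-th root and becomes a new member.

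These two facts transfer degree, depth, rank and Gowers norms between $V$ and $W$, in both directions. An explicit formula then turns a repair of $f$ on $W$ into a repair on $V$.

\subsection{Discussion}

Two further results follow at once. First, the rank-oblivious instances of~\cite{Y} are the instances with $r=0$. Theorem~\ref{thm:sufficient} with $r_0\equiv0$, followed by Theorem~\ref{thm:necessary}, shows that an affine-invariant property that reduces to such instances is locally testable and regular-reducible. Second, the families built in Section~\ref{sec:necessary} satisfy $|\dist(f,\calP)-\min_{I\in\calI}\dist(f,I)|\le\delta$. By Theorem~\ref{thm:estimate}, the distance to a locally testable affine-invariant property can therefore be estimated with constantly many queries, as was shown in~\cite{HL}.

The theorems are qualitative. Our proof uses compactness and gives no explicit bound on the number of queries.

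\subsection{Organization}

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:towers} proves the two lemmas on towers, and Section~\ref{sec:round} proves a perturbation lemma. Theorems~\ref{thm:estimate}, \ref{thm:necessary} and~\ref{thm:sufficient} are proved in Sections~\ref{sec:estimate}, \ref{sec:necessary} and~\ref{sec:sufficient}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V$ is a finite-dimensional vector space over $\F$. We treat an affine subspace as such a space by choosing affine coordinates; nothing depends on the choice. Averages and $L^q$ norms refer to the uniform probability measure on the domain, and $\dtv$ is the total variation distance. A \emph{function of} a tuple $\bfS$ is a map of the form $\Psi\circ\bfS$, and $\E[f\mid\bfS]$ is obtained by averaging $f$ over each level set of $\bfS$.

\subsection{Gowers norms and polynomials}

Let $\T=\mathbb{R}/\Z$ and $\sfe(t)=e^{2\pi it}$. Put $\Delta_vu(x)=u(x+v)\overline{u(x)}$ for complex-valued $u$, and $D_vP(x)=P(x+v)-P(x)$ for $\T$-valued $P$. The \emph{Gowers norm} is defined by
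\[
\|u\|_{U^d}^{2^d}=\E_{x,v_1,\dots,v_d}\Delta_{v_1}\cdots\Delta_{v_d}u(x).
\]
It is a norm for $d\ge2$ and a seminorm for $d=1$. If $|u|\le1$, then $|\E u|\le\|u\|_{U^d}\le\|u\|_1^{1/2^d}$.

A map $P:V\to\T$ is a (non-classical) \emph{polynomial of degree at most $j$} if $D_{v_1}\cdots D_{v_{j+1}}P=0$ for all $v_1,\dots,v_{j+1}$. Its \emph{depth} is the least $h\ge0$ for which $p^{h+1}P$ is constant. Multiplication by $\sfe(P)$ preserves the $U^d$ norm when $\deg P<d$.

\begin{lemma}[{\cite[Lemma 1.7]{TZ}}]\label{lem:basic}
Multiplication by $p$ maps the polynomials on $V$ of degree at most $j$ onto those of degree at most $\max(j-p+1,0)$. Its kernel consists of the functions $q/p \bmod 1$, where $q$ is an ordinary polynomial over $\F$ of degree at most $j$.
\end{lemma}

In particular, a polynomial of degree at most $j$ that vanishes somewhere takes its values in $\U_j$. We always subtract constants from the polynomials supplied by the results below, so that they vanish somewhere.

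\begin{theorem}[Inverse theorem \cite{BTZ,TZ}]\label{thm:inverse}
For all $d\ge1$ and $\gamma>0$ there is a $c>0$ such that, if $u:V\to[-1,1]$ and $\|u\|_{U^d}\ge\gamma$, then $|\E u\,\sfe(-Q)|\ge c$ for some polynomial $Q$ of degree less than $d$.
\end{theorem}

\begin{corollary}\label{cor:decompose}
Let $f:V\to[0,1]$, let $\bfS$ be a tuple of polynomials, and let $d\ge1$ and $\gamma>0$. By appending to $\bfS$ at most $C_0(d,\gamma)$ polynomials of degree less than $d$, we can arrange that $\|f-\E[f\mid\bfS]\|_{U^d}\le\gamma$.
\end{corollary}

\begin{proof}
While the bound fails, apply Theorem~\ref{thm:inverse} to $f-\E[f\mid\bfS]$ and append $Q$. Each step raises $\|\E[f\mid\bfS]\|_2^2$ by at least $c^2$, so there are at most $c^{-2}$ steps.
\end{proof}

\subsection{Rank}

For $j\ge1$, let $\rank_j(Q)$ be the least $t$ such that $Q$ is a function of $t$ polynomials of degree less than $j$, or $\infty$ if there is no such $t$. Now let $P_1,\dots,P_C$ be non-constant polynomials of degrees $d_i$ and depths $h_i$. For a nonzero integer vector $\lambda$ with $0\le\lambda_i<p^{h_i+1}$, put
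\[
j(\lambda)=\max_{i:\,\lambda_i\ne0}\bigl(d_i-(p-1)a_i\bigr),
\]
where $p^{a_i}$ is the largest power of $p$ dividing $\lambda_i$. Then $\rank(\bfP)=\min_\lambda\rank_{j(\lambda)}(\sum_i\lambda_iP_i)$.

The definition in~\cite{BFHHL,Y} writes $\deg(\lambda_iP_i)$ for $d_i-(p-1)a_i$, although the true degree can be smaller. We follow the formula displayed in~\cite{Y} for the rank of a single polynomial, which agrees with the regular factors of~\cite[Section~9]{TZ}. The equidistribution theorem used in~\cite{Y} requires this reading. Among our three theorems, only Theorem~\ref{thm:necessary} depends on it.

\begin{theorem}[{\cite[Theorem 1.20]{TZ}}]\label{thm:rank}
For all $j\ge1$ and $\epsilon>0$ there is a $t$ such that every polynomial $Q$ with $\deg Q\le j$ and $\|\sfe(Q)\|_{U^j}\ge\epsilon$ has $\rank_j(Q)\le t$.
\end{theorem}

The next lemma is needed only in Section~\ref{sec:necessary}.

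\begin{lemma}[Polynomial regularity lemma \cite{TZ,BFHHL}]\label{lem:polyreg}
For all $d$ and $C_0$ and every non-decreasing $r:\N\to\N$ there is a $\overline C$ with the following property. Every tuple of at most $C_0$ polynomials of degree less than $d$ is a function of a tuple of $C\le\overline C$ non-constant polynomials of degree less than $d$ whose rank is at least $r(C)$.
\end{lemma}

\subsection{Random affine maps}

The letter $B$ denotes a uniformly random affine map, not necessarily injective. The following standard consequence of the Cauchy--Schwarz inequality is also needed only in Section~\ref{sec:necessary}.

\begin{lemma}[Counting lemma \cite{GT2}; see {\cite[Section 2.2]{HL}}]\label{lem:count}
Let $d=p^k+1$, and let $u_y:V\to[-1,1]$ for $y\in\F^k$. Then $\bigl|\E_{B:\F^k\to V}\prod_y u_y(B(y))\bigr|\le\min_y\|u_y\|_{U^d}$.
\end{lemma}

\begin{lemma}\label{lem:sample}
Let $u:V\to\mathbb{C}$ with $|u|\le1$, and let $A:\F^m\to V$ be a uniformly random affine embedding. Then $\E_A\bigl|\|u\circ A\|_{U^j}^{2^j}-\|u\|_{U^j}^{2^j}\bigr|^2=O_j(p^{-m})$.
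\end{lemma}

\begin{proof}
The quantity $\|u\|_{U^j}^{2^j}$ is the mean of a function $\xi$, bounded by $1$, of a random affine map $\F^j\to V$. The expectation in the lemma equals $\E\,(\xi(AB)-\E\xi)\overline{(\xi(AB')-\E\xi)}$ for independent $B,B':\F^j\to\F^m$. The pair $(B,B')$ is specified by $2j+2$ random points. Except with probability $O_j(p^{-m})$ they are affinely independent, and then $A$ maps them to a uniformly random affinely independent tuple. So $(AB,AB')$ is within total variation distance $O_j(p^{-m})$ of a pair of independent uniform maps, for which the expectation is zero.
\end{proof}

\subsection{Asymptotic conventions}\label{sec:conventions}

The following conventions apply in Sections~\ref{sec:towers}--\ref{sec:estimate} and in the proof of Lemma~\ref{lem:highrank}. Choose a non-principal ultrafilter on $\N$. Every object may depend on a suppressed index $\nu\in\N$, unless it is called \emph{fixed}. We write $\lim$ for the limit along the ultrafilter and $o(1)$ for a quantity with limit zero. Assertions are meant to hold for all $\nu$ in some member of the ultrafilter. Thus every bounded real quantity has a limit, and an object ranging over a fixed finite set can be taken to be fixed. Tuples have fixed length. Polynomials have a fixed bound on their degree and take values in a fixed group $\U_N$.

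\section{Extending Polynomials from a Subspace}\label{sec:towers}

\begin{definition}[Tower]
A \emph{tower} on $V$ is a tuple of polynomials $\bfT=(T_1,\dots,T_C)$, together with fixed \emph{levels} $1\le j_1\le\dots\le j_C$ and fixed $\T$-valued functions $\Lambda_i$, such that
\begin{equation}\label{eq:tower}
\deg T_i\le j_i\qquad\text{and}\qquad pT_i=\Lambda_i\circ\bfT_{<j_i}\qquad(1\le i\le C).
\end{equation}
Here $\bfT_{<j}$ is the tuple of members of level less than $j$. The tower is \emph{regular on} an affine subspace $W\subseteq V$ if $\|\sfe(Q|_W)\|_{U^j}=o(1)$ for every $j$ and every $Q=\sum_{i:\,j_i=j}c_iT_i$ with coefficients $c_i\in\{0,\dots,p-1\}$ that are not all zero.
\end{definition}

Let $\calS_k$ be the set of all tuples of functions $\F^k\to\T$ that satisfy~\eqref{eq:tower}. This set is finite, and it depends only on $k$, the levels and the functions $\Lambda_i$. It contains $\bfT\circ B$ for every affine map $B:\F^k\to V$.

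\begin{lemma}[Equidistribution]\label{lem:equi}
Let $\bfT$ be a tower on $V$ that is regular on some $W$, and fix $k$. For random $B:\F^k\to V$, the distribution of $\bfT\circ B$ tends to the uniform distribution on $\calS_k$.
\end{lemma}

\begin{proof}
We use induction on $C$, the case $C=0$ being trivial. Let $\mu$ be the limiting distribution, let $j=j_C$, and let $K$ be the group of polynomials $\F^k\to\U_1$ of degree at most $j$. Let $K$ act on $\calS_k$ by addition to the last component. Its orbits are exactly the classes of tuples that agree in the first $C-1$ components. By induction these classes have equal mass, so it suffices to show that $\mu$ is $K$-invariant. For this we show that $\mu$ gives mean zero to every character
\[
(q_1,\dots,q_C)\mapsto\sfe\Bigl(\sum_{i}\sum_{y\in\F^k}\lambda_{i,y}\,q_i(y)\Bigr),\qquad\lambda_{i,y}\in\Z,
\]
that is nontrivial on $K$. That is, we show $\E_B\sfe(F(B))=o(1)$, where $F(B)=\sum_{i,y}\lambda_{i,y}T_i(B(y))$.

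By Lemma~\ref{lem:basic}, $K$ is generated by the functions $\ell_1\cdots\ell_j/p$, where the $\ell_t:\F^k\to\F$ are affine and possibly constant. So we can choose $\ell_1,\dots,\ell_j$ such that the residues
\[
c_i=\sum_y\lambda_{i,y}\,\ell_1(y)\cdots\ell_j(y)\bmod p
\]
satisfy $c_C\ne0$. For $v_1,\dots,v_j\in W-W$, define affine maps $B_t(y)=\ell_t(y)v_t$. For a polynomial $T$ of degree at most $j$, the derivative $D_{v_1}\cdots D_{v_j}T$ is a constant that is additive in each $v_t$, and it vanishes if $\deg T<j$. Differentiating $F$ on the additive group of affine maps therefore gives
\[
D_{B_1}\cdots D_{B_j}F=D_{v_1}\cdots D_{v_j}Q,\qquad\text{where } Q=\sum_{i:\,j_i=j}c_iT_i .
\]
For a function $u$ on a finite abelian group and a subgroup $H$, the Cauchy--Schwarz inequality gives $|\E u|^2\le\E_x|\E_{b\in H}u(x+b)|^2=\E_{b\in H}\E\Delta_bu$. We apply this $j$ times, with the subgroups $\{\ell_t\,v:v\in W-W\}$, and obtain
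\[
\bigl|\E_B\sfe(F(B))\bigr|^{2^j}\le\E_{v_1,\dots,v_j\in W-W}\sfe(D_{v_1}\cdots D_{v_j}Q)=\|\sfe(Q|_W)\|_{U^j}^{2^j}=o(1).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:same}
Let $\bfT$ be a tower on $V$ that is regular on $W$, let $F$ be a function of $\bfT$, and fix $j$.
\begin{enumerate}
\item[(a)] $F$ and $F|_W$ have the same image.
\item[(b)] If $F$ is $\T$-valued, then $\deg F\le j$ if and only if $\deg F|_W\le j$.
\item[(c)] If $F$ is $[-1,1]$-valued, then $\|F\|_1=\|F|_W\|_1+o(1)$ and $\|F\|_{U^j}=\|F|_W\|_{U^j}+o(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:equi} applies to both $\bfT$ and $\bfT|_W$, with the same set $\calS_k$. So for fixed $k$, the distributions of $\bfT\circ B$ for $B:\F^k\to V$ and for $B:\F^k\to W$ have the same support and are at distance $o(1)$. Take $k=0$ for (a), $k=j+1$ for (b), and $k=j$ for (c).
\end{proof}

By (a), every function of $\bfT|_W$ extends uniquely to a function of $\bfT$.

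\begin{lemma}[Extension]\label{lem:extend}
Let $\bfT$ be a tower on $V$ that is regular on $W$, and let $\bfS$ be a tuple of polynomials on $W$ of degree at most $j$. We can insert members of level at most $j$ into $\bfT$ so that it remains a tower on $V$ that is regular on $W$, and $\bfS$ becomes a function of $\bfT_{<j+1}|_W$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ the polynomials are constant and there is nothing to do. Let $j\ge1$. It suffices to treat a single polynomial $S$. Since $\deg(pS)<j$, by induction we may assume that $pS=\Lambda\circ\bfT_{<j}|_W$. The function $\Lambda$ can be taken to be fixed, as only a fixed finite set of arguments and values is involved. Consider the polynomials
\[
Q=cS+\sum_{i:\,j_i=j}c_iT_i|_W,\qquad 0<c<p,\quad0\le c_i<p.
\]

Suppose that $\lim\|\sfe(Q)\|_{U^j}>0$ for one of them. By Theorem~\ref{thm:rank}, $Q$ is a function of a tuple of polynomials of degree less than $j$. Apply the induction hypothesis to that tuple. Now $cS$ and $pS$ are both functions of $\bfT_{<j+1}|_W$. So is $S$, because $c$ and $p$ are coprime.

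Suppose instead that $\|\sfe(Q)\|_{U^j}=o(1)$ for all of them. The function $\Lambda\circ\bfT_{<j}$ on $V$ restricts to $pS$, so by Corollary~\ref{cor:same}(b) it has degree at most $\max(j-p+1,0)$. By Lemma~\ref{lem:basic} it equals $pR$ for a polynomial $R$ on $V$ of degree at most $j$. Let $\pi:V\to W$ be an affine map that is the identity on $W$, and put
\[
T=R+(S-R|_W)\circ\pi .
\]
Then $\deg T\le j$ and $T|_W=S$. Also $pT=\Lambda\circ\bfT_{<j}$, because $p(S-R|_W)=0$. Insert $T$ at level $j$. The result is a tower, and our assumption on the polynomials $Q$ shows that it is regular on $W$.
\end{proof}

\begin{corollary}\label{cor:fit}
Let $\bfT$ be a tower on $V$ that is regular on $W$, let $\bfP:V\to\T^C$ be a function of $\bfT$, and fix $(\bfd,\bfh,r)$. Then $\bfP$ fits $(\bfd,\bfh,r)$ if and only if $\bfP|_W$ does.
\end{corollary}

\begin{proof}
The conditions on values, depths and degrees are covered by Corollary~\ref{cor:same}(a) and~(b). For the rank, let $Q=\sum_i\lambda_iP_i$ and fix $j$ and $t$. If $\rank_j(Q)\le t$, then $\rank_j(Q|_W)\le t$ by restriction. Conversely, let $Q|_W=\Xi\circ\bfS$, where $\bfS$ consists of $t$ polynomials on $W$ of degree less than $j$. By Lemma~\ref{lem:extend} we can enlarge the tower so that $\bfS$ extends to a function $\widetilde\bfS$ of it. The components of $\widetilde\bfS$ have degree less than $j$ by (b). The difference $Q-\Xi\circ\widetilde\bfS$ vanishes on $W$, and hence on $V$ by (a). So $\rank_j(Q)\le t$.
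\end{proof}

\section{Restoring a Regularity-Instance by a Small Perturbation}\label{sec:round}

The following lemma lets us work with $[0,1]$-valued functions that slightly exceed the error allowed by an instance.

\begin{lemma}\label{lem:round}
Fix $s\ge1$ and $\beta\ge0$, and suppose that $\dim V\to\infty$. Let $I$ be a regularity-instance of complexity at most $s$, and let $\bfP$ be a tuple on $V$ that fits $I$. If $f:V\to\bit$ and $g:V\to[0,1]$, and $\|g-\Gamma\circ\bfP\|_{U^d}\le\gamma+\beta+o(1)$, then
\[
\dist(f,I)\le\|f-g\|_1+s\beta+o(1).
\]
\end{lemma}

\begin{proof}
We may assume that $s\beta<1$. Fix $\kappa\in(s\beta,1)$ and let $g^*=(1-\kappa)g+\kappa\,\Gamma\circ\bfP$. Then $\|f-g^*\|_1\le\|f-g\|_1+\kappa$. Since $\gamma\ge1/s$, we also have
\[
\|g^*-\Gamma\circ\bfP\|_{U^d}\le(1-\kappa)(\gamma+\beta)+o(1)\le\gamma-(\kappa/s-\beta)+o(1).
\]
Choose independent values $\tilde g(x)\in\bit$ with means $g^*(x)$. As $f$ is Boolean, $\|f-\tilde g\|_1$ has mean $\|f-g^*\|_1$, and its variance is at most $1/|V|$. Moreover $\E\|\tilde g-g^*\|_{U^d}^{2^d}=o(1)$, because every cube with $2^d$ distinct vertices contributes zero in expectation. So some choice has $\|f-\tilde g\|_1\le\|f-g^*\|_1+o(1)$ and $\|\tilde g-g^*\|_{U^d}=o(1)$. This $\tilde g$ satisfies $I$, since $\kappa/s-\beta$ is fixed and positive. Finally, let $\kappa$ decrease to $s\beta$.
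\end{proof}

\section{Distances to Regularity-Instances are Locally Estimable}\label{sec:estimate}

We now prove Theorem~\ref{thm:estimate}. Suppose that it fails for some $s$ and $\eta$. For each $m$ choose a counterexample $I$ and $f:V\to\bit$, and use $m$ as the index $\nu$. The parameters $C,d,\bfd,\bfh,r$ may be taken to be fixed, while $\gamma$ and $\Gamma$ may vary. Put $\theta=\eta/(5s)$.

\subsection{Choosing the subspace}

Applying Corollary~\ref{cor:decompose} repeatedly gives nested tuples $\bfS_1\subseteq\bfS_2\subseteq\cdots$ of polynomials of degree less than $d$ such that $f_t=\E[f\mid\bfS_t]$ satisfies $\|f-f_t\|_{U^d}\le1/t$. The numbers $\lim\|f_t\|_2^2$ are non-decreasing in $t$ and at most $1$. By Pythagoras' theorem, there is therefore a fixed $t_0$ such that $\phi=f_{t_0}$ satisfies
\[
\lim\|f_t-\phi\|_1\le\lim\|f_t-\phi\|_2\le\theta^{2^d}\qquad\text{for every fixed } t\ge t_0.
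\]

Let $g_0$ be a function nearest to $f$ among those that satisfy $I$, and let $\bfP_0$ be a tuple witnessing this. If no function on $V$ satisfies $I$, omit $g_0$ and $\bfP_0$ below. Apply Lemma~\ref{lem:extend} with $W=V$ to the empty tower. This gives a tower $\bfR$ with levels less than $d$, regular on $V$, such that $\phi$ and $\bfP_0$ are functions of $\bfR$.

Arrange the following functions in a list:
\begin{itemize}
\item the finitely many functions $\sfe(Q)$ that appear in the definition of regularity of $\bfR$;
\item $|f-g_0|$ and $g_0-\Gamma\circ\bfP_0$;
\item $f-f_t$ and $|f_t-\phi|$, for $t\ge t_0$.
\end{itemize}
By Lemma~\ref{lem:sample} and Chebyshev's inequality, with probability $1-O(m^3p^{-m})$ a random embedding $\F^m\to V$ changes $\|u\|_{U^j}^{2^j}$ by at most $1/m$, for all $j\le d$ and each of the first $m$ functions $u$ in the list. Some embedding with this property also lies in the event of Theorem~\ref{thm:estimate}, because that event has probability greater than $\eta$. Let $W$ be its image. Then
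\begin{equation}\label{eq:bad}
|\dist(f|_W,I)-\dist(f,I)|>\eta,
\end{equation}
and restriction to $W$ changes the norms $U^1,\dots,U^d$ of each listed function by $o(1)$. In particular, $\bfR$ is regular on $W$. Note that the $U^1$ norm of a non-negative function is its $L^1$ norm.

\begin{claim}\label{cla:uniform}
Let $X$ be $V$ or $W$, and let $w:X\to[-1,1]$ be a function of a tuple of polynomials on $X$ of degree less than $d$. Then $\|w\cdot(f-\phi)|_X\|_{U^d}\le\theta+o(1)$.
\end{claim}

\begin{proof}
The tuple takes values in a fixed finite group, of order $L$ say. By Fourier expansion on that group, $w$ is a combination of $L$ functions $\sfe(Q)$ with $\deg Q<d$, with coefficients of modulus at most $1$. So for every fixed $t\ge t_0$, with all norms taken on $X$,
\[
\|w(f-\phi)\|_{U^d}\le L\|f-f_t\|_{U^d}+\|f_t-\phi\|_1^{1/2^d}\le L/t+\theta+o(1).
\]
Let $t\to\infty$.
\end{proof}

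\subsection{From the whole space to the subspace}

We show that
\begin{equation}\label{eq:down}
\dist(f|_W,I)\le\dist(f,I)+o(1).
\end{equation}
If $g_0$ does not exist, this is trivial. Otherwise $\bfP_0|_W$ fits $I$ by Corollary~\ref{cor:fit}. By the choice of $W$, we have $\|(g_0-\Gamma\circ\bfP_0)|_W\|_{U^d}\le\gamma+o(1)$ and $\|(f-g_0)|_W\|_1=\dist(f,I)+o(1)$. Now~\eqref{eq:down} follows from Lemma~\ref{lem:round} on $W$, with $\beta=0$.

\subsection{From the subspace to the whole space}

We show that
\begin{equation}\label{eq:up}
\dist(f,I)\le\dist(f|_W,I)+2\theta+2s\theta+o(1).
\end{equation}
This is trivial if no function on $W$ satisfies $I$. Otherwise let $g'$ be such a function nearest to $f|_W$, with witness $\bfP'$. By Corollary~\ref{cor:decompose}, there is a tuple $\bfS'$ of polynomials on $W$ of degree less than $d$, containing $\bfR|_W$ and $\bfP'$, such that $\psi'=\E[g'\mid\bfS']$ satisfies $\|g'-\psi'\|_{U^d}\le\theta$.

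Use Lemma~\ref{lem:extend} to enlarge $\bfR$ to a tower $\bfT$ on $V$, regular on $W$ and with levels less than $d$, such that $\bfS'$ is a function of $\bfT|_W$. Extend $\bfP'$ and $\psi'$ to functions $\bfP$ and $\psi:V\to[0,1]$ of $\bfT$. By Corollary~\ref{cor:fit}, $\bfP$ fits $I$. By Corollary~\ref{cor:same}(c),
\begin{equation}\label{eq:psi-norm}
\|\psi-\Gamma\circ\bfP\|_{U^d}=\|\psi'-\Gamma\circ\bfP'\|_{U^d}+o(1)\le\gamma+\theta+o(1).
\end{equation}
Let $\sigma=\mathrm{sign}(\psi-\phi)$. Its restriction to $W$ is a function of $\bfS'$, so $\E_W\sigma\psi'=\E_W\sigma g'$. Corollary~\ref{cor:same}(c) and Claim~\ref{cla:uniform} on $W$ now give
\begin{equation}\label{eq:psi-dist}
\begin{aligned}
\|\psi-\phi\|_1&=\E_W\sigma(\psi'-\phi)+o(1)=\E_W\sigma(g'-f)+\E_W\sigma(f-\phi)+o(1)\\
&\le\dist(f|_W,I)+\theta+o(1).
\end{aligned}
\end{equation}

It remains to change $f$ so that its structured part moves from $\phi$ to $\psi$. Define
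\[
g=\psi+w\,(f-\phi),\qquad\text{where}\quad
w=\begin{cases}\psi/\phi&\text{if }\psi<\phi,\\ 1&\text{if }\psi=\phi,\\ (1-\psi)/(1-\phi)&\text{if }\psi>\phi.\end{cases}
\]
Note that $0\le w\le1$. In the three cases we have $g=wf$, $g=f$ and $1-g=w(1-f)$, respectively. Hence $0\le g\le1$, and
\[
|g-f|=\sigma(g-f)=|\psi-\phi|-\sigma(1-w)(f-\phi).
\]
Both $w$ and $\sigma(1-w)$ are functions of $\bfT$. So Claim~\ref{cla:uniform} on $V$, together with~\eqref{eq:psi-norm} and~\eqref{eq:psi-dist}, yields
\[
\|g-\Gamma\circ\bfP\|_{U^d}\le\gamma+2\theta+o(1)\qquad\text{and}\qquad\|g-f\|_1\le\dist(f|_W,I)+2\theta+o(1).
\]
Lemma~\ref{lem:round} with $\beta=2\theta$ gives~\eqref{eq:up}.

Since $2\theta+2s\theta\le4\eta/5$, the inequalities~\eqref{eq:down} and~\eqref{eq:up} contradict~\eqref{eq:bad}. This proves Theorem~\ref{thm:estimate}.\qed

\section{Local Testability Implies Regular-Reducibility}\label{sec:necessary}

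We first observe that tuples of high rank are a special case of regular towers.

\begin{lemma}\label{lem:highrank}
For all $C,d,k$ there is an $r_1(C,d,k)$ with the following property. Suppose that tuples $\bfP$ and $\bfQ$ of length $C$ on $V$ fit the same $(\bfd,\bfh,r)$, where $0\le h_i<d_i<d$ and $r\ge r_1(C,d,k)$. Then for random $B:\F^k\to V$, the distributions of $\bfP\circ B$ and $\bfQ\circ B$ are at total variation distance at most $1/20$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $r\to\infty$, and we may take $\bfd$ and $\bfh$ to be fixed. For $0\le a\le h_i$, give $p^aP_i$ the level $d_i-a(p-1)$. By Lemma~\ref{lem:basic} this level bounds the degree, and it is positive because $p^aP_i$ is not constant. Multiplying one of these polynomials by $p$ gives the next one or zero. So they form a tower whose levels and relations depend only on $\bfd$ and $\bfh$.

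Each $P_i$ contributes at most one member to a given level $j$. A nontrivial combination of the members of that level, with coefficients in $\{0,\dots,p-1\}$, therefore has the form $\sum_i\lambda_iP_i$ with $j(\lambda)=j$. Its $j$-rank is at least $r$, so the tower is regular on $V$ by Theorem~\ref{thm:rank}. The same holds for $\bfQ$, with the same set $\calS_k$. By Lemma~\ref{lem:equi} the two distributions have the same limit, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $\delta>0$. We assign to each $f\in\calP$ an instance $I_f$ of high rank with respect to $\delta$, taken from a finite set that does not depend on $n$, such that
\begin{equation}\label{eq:goal}
f\text{ satisfies }I_f,\quad\text{and every $g$ on the same domain that satisfies $I_f$ is $\delta$-close to }\calP.
\end{equation}
By the triangle inequality, the instances $I_f$ with $f$ defined on $\F^n$ then form a family as required by Definition~\ref{def:reducible}.

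Take a $\delta$-tester for $\calP$ with $q$ queries. Put $k=2^q$, $d=p^k+1$ and $\gamma=1/(20d2^d)$. Choose $n_0$ so that for $n\ge n_0$, a random affine map $B:\F^k\to\F^n$ is injective with probability at least $19/20$.

\emph{Large dimensions.} Let $n\ge n_0$. Choose a non-decreasing function $r$ such that $r(C)$ is at least $r_0(\gamma,\delta/8,C,d)$ and at least $r_1(C,d,k)$. By Corollary~\ref{cor:decompose} and Lemma~\ref{lem:polyreg}, we have $\|f-\Gamma\circ\bfP\|_{U^d}\le\gamma/2$ for some $[0,1]$-valued $\Gamma$ and some tuple $\bfP$ that fits a triple $(\bfd,\bfh,r(C))$ with $0\le h_i<d_i<d$. Its length $C$ is bounded independently of $f$ and $n$. Round the values of $\Gamma$ down to multiples of $\gamma/2$, and let $I_f=(\gamma,\Gamma,C,d,\bfd,\bfh,r(C))$. Then $f$ satisfies $I_f$, and only finitely many instances arise.

For $u:\F^n\to[0,1]$, let $\mu_u$ be the distribution of the following random function $\F^k\to\bit$: choose $B$, and then give each $y$ the value $1$ with probability $u(B(y))$, independently. For Boolean $u$ this is the distribution of $u\circ B$. The probability of a given outcome is the average over $B$ of a product of $p^k$ factors, each equal to $u(B(y))$ or $1-u(B(y))$. If $\|u-u'\|_{U^d}\le\gamma$, then replacing these factors one at a time and applying Lemma~\ref{lem:count} gives $\dtv(\mu_u,\mu_{u'})\le2^dd\gamma=1/20$.

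Now let $g$ satisfy $I_f$, with witness $\bfQ$. By the last estimate and Lemma~\ref{lem:highrank},
\[
\dtv(\mu_f,\mu_g)\le\dtv(\mu_f,\mu_{\Gamma\circ\bfP})+\dtv(\mu_{\Gamma\circ\bfP},\mu_{\Gamma\circ\bfQ})+\dtv(\mu_{\Gamma\circ\bfQ},\mu_g)\le3/20 .
\]
Hence for a random affine embedding $A:\F^k\to\F^n$, the distributions of $f\circ A$ and $g\circ A$ are at distance at most $3/20+2/20=1/4$.

We finish with the usual symmetrization argument (see~\cite{BGS}). Run the tester on $f\circ M$ and on $g\circ M$, where $M$ is a random affine bijection. Once its coins are fixed, the tester has fewer than $2^q$ possible query points. They lie in the image of some affine embedding $A_0:\F^k\to\F^n$, and $MA_0$ is a uniformly random embedding. So the two acceptance probabilities differ by at most $1/4$. Since $f\circ M\in\calP$, the tester accepts $g\circ M$ with probability at least $2/3-1/4>1/3$. By affine invariance, $g$ cannot be $\delta$-far from $\calP$. This proves~\eqref{eq:goal}.

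\emph{Small dimensions.} Let $n<n_0$. Identify $\U_1^n$ with $\F^n$, and take
\[
I_f=\bigl(p^{-n-1},\,f,\,n,\,2,\,(1,\dots,1),\,(0,\dots,0),\,r\bigr),\qquad r=1+r_0(p^{-n-1},\delta/8,n,2).
\]
The $1$-rank of a polynomial is $0$ if it is constant and $\infty$ otherwise. So the tuples on $\F^n$ that fit $I_f$ are exactly the affine bijections $M$. For Boolean $g$, the number $\|g-f\circ M\|_{U^2}^4$ is an integer multiple of $p^{-3n}$. Thus $\|g-f\circ M\|_{U^2}\le p^{-n-1}$ holds only when $g=f\circ M$, and~\eqref{eq:goal} follows. Again only finitely many instances arise.
\end{proof}

\section{Regular-Reducibility Implies Local Testability}\label{sec:sufficient}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Given $\epsilon$, take $s\ge1$ and $\calI$ from Definition~\ref{def:reducible} with $\delta=\epsilon/4$. Take $m$ from Theorem~\ref{thm:estimate} with $\eta=\min(\epsilon/8,1/(3s))$. If $n<m$, the tester reads all of $f$. Otherwise it reads $f\circ A$ for a random affine embedding $A:\F^m\to\F^n$, and accepts if $\dist(f\circ A,I)<\epsilon/2$ for some $I\in\calI$. It makes at most $p^m$ queries.

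With probability at least $1-s\eta\ge2/3$, we have $|\dist(f\circ A,I)-\dist(f,I)|\le\epsilon/8$ for all $I\in\calI$. Suppose that this happens. If $f\in\calP$, then $\dist(f,I)<\epsilon/4$ for some $I\in\calI$, and the tester accepts. If $f$ is $\epsilon$-far from $\calP$, then $\dist(f,I)\ge3\epsilon/4$ for every $I\in\calI$, and the tester rejects.
\end{proof}

\end{document}
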